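\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Universality of the scenery flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the dynamical systems and the statistics that can be obtained by magnifying a measure. An ergodic flow is isomorphic to the scenery flow of a fractal distribution if and only if it is trivial or has positive entropy, and we determine exactly which flows occur in each dimension. We then prove that every fractal distribution on $\R^d$ with dimension in $(0,d)$, ergodic or not, is generated by the natural measure of a $C^1$ iterated function system. The Dini condition on the derivative is the exact threshold for this, and the proof rests on a closing lemma for the scenery flow. Finally, we show that the $\times a,\times b$ rigidity which the scenery flow yields for smooth maps fails for bi-Lipschitz maps.
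\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Zooming in on a typical point of a measure produces a path in the space of measures, and the time averages of this path record what the measure looks like at most scales. The idea of treating magnification as a dynamical system goes back to Furstenberg \cite{F70,F08}, and was developed by M\"orters and Preiss \cite{MP} and Gavish \cite{Gav}, among others. Hochman \cite{H10} proved that the limiting statistics are always \emph{fractal distributions}: laws of random measures that are invariant under the magnification flow, called the \emph{scenery flow}, and quasi-invariant under moving the origin to a typical point. K\"aenm\"aki, Sahlsten and Shmerkin \cite{KSS} showed that fractal distributions form a Poulsen simplex, and that each of them is generated by some measure.

These results describe the fractal distributions as a convex set. Applications, however, tend to use their \emph{dynamical} properties. Ergodicity enters the projection theorems of \cite{HS12,H10}, and the spectrum of the scenery flow is the key to the results on measure rigidity in \cite{H12} and on normal numbers in \cite{HS15}. Such properties have been worked out for particular classes of examples. Building on Sullivan's scaling functions \cite{Sul}, Bedford, Fisher and Urba\'nski \cite{BF,BFU} studied conformal repellers, whose scenery flows are loosely Bernoulli with entropy at most the dimension. Hochman \cite{H12} treated $\times a$-invariant measures. B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW} proved that every $C^{1+\alpha}$ self-conformal measure on the line generates an ergodic fractal distribution.

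Two basic questions remain. Which flows are scenery flows? And which fractal distributions come from dynamically defined measures, rather than from measures assembled scale by scale as in \cite{KSS}?

\subsection{Summary of main results}

We give informal statements here and precise ones in the later sections. The first question has a complete answer.

\begin{theorem}\label{t1}
An ergodic flow is isomorphic to the scenery flow of a fractal distribution if and only if it is trivial or has positive entropy.
\end{theorem}

More exactly, let $0<s<d$ and leave aside Lebesgue measures on subspaces. The scenery flows of $s$-dimensional ergodic fractal distributions on $\R^d$ are then precisely the ergodic flows of entropy at least $s-\lceil s\rceil+1$. So rotation flows and horocycle flows never occur. On the other hand, every $K$-flow occurs, and every countable subgroup of $\R$ is the point spectrum of a scenery flow. The entropy bound is a relative of the inequality between entropy and unstable dimension in \cite{LY}. The converse uses Krieger's generator theorem \cite{Kri} and Austin's weak Pinsker theorem \cite{Aus}, together with an algebraic independence argument that recovers the whole flow from the supports of the measures.

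In \cite{KSS}, general fractal distributions are approximated by distributions of random self-similar measures. The randomness can be removed. The result is an analogue of Sigmund's theorem \cite{Sig} on the density of periodic orbit measures.

\begin{theorem}\label{t2}
The distributions generated by strongly separated self-similar measures with equal weights and equal ratios are dense among all fractal distributions.
\end{theorem}

We use this to answer the second question in the $C^1$ category.

\begin{theorem}\label{t3}
Every fractal distribution on $\R^d$ with dimension in $(0,d)$ is generated by the natural measure of a strongly separated $C^1$ iterated function system whose derivative is a constant multiple of the identity on the attractor. This remains true with a prescribed modulus of continuity for the derivative if and only if the modulus fails the Dini condition.
\end{theorem}

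Thus, apart from the two trivial distributions of dimensions $0$ and $d$, the statistics of arbitrary measures are already those of arbitrarily small $C^1$ perturbations of self-similar measures. On the line, these perturbations are measures of maximal entropy of $C^1$ cookie-cutters. They can generate non-ergodic distributions, so the theorem of \cite{BKPW} fails in class $C^1$. By Theorem \ref{t1}, their scenery flows can also be arbitrary ergodic flows of positive entropy. The loss of bounded distortion is a familiar source of $C^1$ pathologies \cite{Bow,Qua}; Theorem \ref{t3} says that here it removes every restriction.

Our last result concerns the regularity needed for rigidity. Let $E_a(x)=ax \bmod 1$, and let $a,b\ge2$ be multiplicatively independent integers. Furstenberg \cite{F67} proved that no infinite closed proper subset of the circle is invariant under both $E_a$ and $E_b$. Using the scenery flow, Hochman \cite[Theorem 1.4]{H12} proved that a $C^2$ image of an $E_a$-ergodic measure of dimension in $(0,1)$ is singular to every such measure for $E_b$. He asked whether Furstenberg's theorem holds for sufficiently smooth conjugates of the two maps, and also raised the question of rigidity under Lipschitz assumptions.

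\begin{theorem}\label{t4}
The theorems of Furstenberg and Hochman both fail for bi-Lipschitz conjugates of $E_a$ and $E_b$.
\end{theorem}

Section \ref{s2} collects the results that we quote. Theorems \ref{t1}--\ref{t4} are restated and proved in Sections \ref{s3}--\ref{s6}, in this order.

\section{Scenery flow, CP chains and entropy}\label{s2}

\begin{notation}
We use the maximum norm on $\R^d$, with closed balls $B(x,r)$ and $B_1=B(0,1)$. For a Radon measure $\mu$ put
\[
T_x\mu(A)=\mu(A+x),\quad S_t\mu(A)=\mu(e^{-t}A),\quad \mu^*=\mu/\mu(B_1),\quad \mu^\square=\mu^*|_{B_1}.
\]
We write $S_t^*\mu=(S_t\mu)^*$, and likewise for the other operations. The image of $\mu$ under a map $f$ is $f\mu$. For probability measures on a compact metric space, $\dist(\mu,\nu)$ is the supremum of $\int f\dd(\mu-\nu)$ over $1$-Lipschitz functions with $|f|\le1$. This metric is convex, is bounded by $2$, and induces the weak topology. We use it both for measures on $B_1$ and for distributions, that is, probability measures on the space of such measures.
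\end{notation}

\subsection{Fractal distributions}

For $x\in\spt\mu$ let
\[
\mu_{x,t}=S_t^\square T_x\mu,\qquad \langle\mu\rangle_{x,T}=\frac1T\int_0^T\delta_{\mu_{x,t}}\dd t .
\]
A \emph{fractal distribution} (FD) is a probability measure $P$ on $\{\nu:\nu(B_1)=1,\ 0\in\spt\nu\}$ that is invariant under the flow $(S_t^*)_{t\in\R}$ and is \emph{quasi-Palm}. The latter means that a Borel set $\mathcal A$ has full measure exactly when $T_z^*\nu\in\mathcal A$ for $P$ almost every $\nu$ and $\nu$ almost every $z$. An ergodic FD is called an EFD.

The \emph{scenery flow} of $P$ is $(P,(S_t^*))$, and $h(P)$ is the entropy of its time-one map. It is the natural extension of the semiflow $(P^\square,(S_t^\square))$, where $P^\square$ is the law of $\nu^\square$. In particular, $P^\square$ determines $P$ \cite[Lemma 3.1]{H10}, and we give the set of FDs the weak topology of the $P^\square$.

A measure $\mu$ \emph{generates} $P$ if $\langle\mu\rangle_{x,T}\to P^\square$ for $\mu$ almost every $x$. We put
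\[
\dim P=-\int\log\nu(B(0,1/e))\dd P(\nu).
\]
We call $P$ \emph{flat} if it is the point mass at the normalized Lebesgue measure of a linear subspace. The scenery flow of a flat FD is trivial.

\begin{theorem}\label{facts}
\begin{enumerate}
\item For every Radon measure $\mu$ and $\mu$ almost every $x$, each accumulation point of $\langle\mu\rangle_{x,T}$ is $P^\square$ for some FD $P$.
\item If $P$ is an EFD, then $P$ almost every measure has exact dimension $\dim P$. Any measure generating an FD $P$ has exact dimension $\dim P$.
\item Invertible linear maps, followed by normalization, send EFDs to EFDs.
\item Every FD is generated by a probability measure on $B(0,1/4)$.
\end{enumerate}
\end{theorem}

The first three claims are Theorem 1.7, Lemma 1.18, and Propositions 1.19 and 1.8 of \cite{H10}. The last is \cite[Theorem 1.3]{KSS}, followed by a restriction and a homothety, neither of which changes the generated distribution.

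\subsection{CP chains}

Let $\mathcal D_n$ be the partition of $B_1$ into $2^{nd}$ dyadic cubes.

\begin{theorem}\label{cp}
For every FD $P$ there is a stationary process $(\mu_n,x_n)_{n\in\Z}$, with $\mu_n(B_1)=1$ and $x_n\in B_1$, that has the following properties. Here $D_n\in\mathcal D_1$ is the cube containing $x_n$.
\begin{enumerate}
\item The homothety taking $D_n$ onto $B_1$ maps $x_n$ to $x_{n+1}$, and $\mu_n$ to a multiple of $\mu_{n+1}$.
\item Conditionally on $\mu_n$, the point $x_n$ has law $\mu_n^\square$.
\item The law $Q$ of $\nu_n=T_{x_n}^*\mu_n$ satisfies $P=\frac1{\log2}\int_0^{\log2}S_t^*Q\dd t$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.15]{H10} for the extended CP distribution; see also \cite[Theorem 3.3]{KSS}. Property (2) is stated there with conditioning on $\mu_n^\square$. That version shows that $x_0$ has law $\mu_0^\square$ given $(\mu_{-n}^\square,D_{-n},\dots,D_{-1})$, for every $n$. The extended measure $\mu_0$ is by construction a function of all these variables, so our version follows by martingale convergence.

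\subsection{Ergodic-theoretic tools}

All systems act on standard probability spaces, and entropies may be infinite.

\begin{theorem}\label{erg}
\begin{enumerate}
\item \textup{(Rudolph \cite{Rud})} Let $r',r''>0$ have irrational ratio. Every aperiodic ergodic flow is a suspension over an ergodic automorphism $U$, with a roof function $r$ taking only the values $r'$ and $r''$. By Abramov's formula, $h(U)$ is the entropy of the flow times the mean of $r$.
\item \textup{(Krieger \cite{Kri})} An ergodic automorphism of entropy $H<\infty$ has a generating partition with at most $e^H+1$ elements.
\item \textup{(Austin \cite{Aus})} For every $\eps>0$, every ergodic automorphism is the direct product of a Bernoulli shift and an automorphism of entropy less than $\eps$.
\item \textup{(Ornstein \cite{Orn})} Bernoulli shifts of equal entropy are isomorphic.
\end{enumerate}
\end{theorem}

\section{Scenery flows are the flows of positive entropy}\label{s3}

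The precise form of Theorem \ref{t1} is as follows.

\begin{theorem}\label{T1}
If $P$ is a non-flat EFD on $\R^d$ and $s=\dim P$, then $0<s<d$ and $h(P)\ge s-\lceil s\rceil+1$. Conversely, if $0<s<d$, then every ergodic flow of entropy at least $s-\lceil s\rceil+1$ is isomorphic to the scenery flow of an $s$-dimensional EFD on $\R^d$.
\end{theorem}

We deduce it from two propositions.

\begin{proposition}\label{lower}
Let $P$ be an EFD on $\R^d$ of dimension $s$. There is an integer $k$ with $0\le k\le s$ such that $h(P)\ge s-k$. If $k=s$ or $s=d$, then $P$ is flat.
\end{proposition}

\begin{proposition}\label{realize}
If $0<s<d$, then every ergodic flow of entropy at least $s$ is isomorphic to the scenery flow of an $s$-dimensional EFD on $\R^d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}, assuming the propositions]
If $P$ is not flat, then $k<s<d$, so $k\le\lceil s\rceil-1$. For the converse put $k=\lceil s\rceil-1$, and realize the flow by an EFD of dimension $s-k$ on $\R^{d-k}$. Let $\mathcal L^k$ be Lebesgue measure on $\R^k$. The map $\nu\mapsto(\mathcal L^k\times\nu)^*$ is injective, commutes with the flow, preserves the quasi-Palm property, and adds $k$ to the dimension.
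\end{proof}

\subsection{The entropy bound}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $\Gamma(\nu)$ be the closed group of all $v$ such that $T_v\nu=e^{\chi(v)}\nu$ for some real number $\chi(v)$. Since $\Gamma(S_t\nu)=e^t\Gamma(\nu)$, its identity component is almost surely a fixed subspace $V$. Under $S_t$, the distance from $V$ to $\Gamma(\nu)\setminus V$, which lies in $(0,\infty]$, is multiplied by $e^t$. The norm of the linear form $\chi|_V$ is multiplied by $e^{-t}$. As $P$ is an invariant probability measure, these two quantities are almost surely $\infty$ and $0$. Hence $\Gamma(\nu)=V$, and $\nu$ is $V$-invariant.

By Theorem \ref{facts}(3) we may assume that $V=\R^k\times\{0\}$, so that $\nu=\mathcal L^k\times\nu'$. The definition of $\dim P$ gives $s\ge k$. Equality means that almost surely $\nu'$ does not charge $B_1\setminus B(0,1/e)$. By invariance $\nu'$ is then carried by the origin, and $P$ is flat.

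Take the process of Theorem \ref{cp}. Almost surely $\mu_0$ has exact dimension $s$ and $\Gamma(\nu_0)=V$. Properties (1) and (2) and stationarity give
\[
nH(D_0\mid\mu_0)=H(D_0,\dots,D_{n-1}\mid\mu_0)=\mathbb E\,H(\mu_0^\square,\mathcal D_n).
\]
By Fatou's lemma, the right-hand side is at least $ns\log2-o(n)$. Therefore
\begin{equation}\label{e:H}
H(D_0,\dots,D_{n-1}\mid\mu_0)\ge ns\log2\qquad\text{for all }n.
\end{equation}
If $s=d$, this forces $\mu_0^\square$ to be uniform. Then $P$ almost every measure is a multiple of Lebesgue measure near the origin, and by invariance $P$ is flat.

The pair $(\mu_0,\nu_0)$ determines $x_0$ modulo $V$, and so leaves at most $2^k$ possibilities for $D_0$. Given $\eps>0$, martingale convergence provides a finite-valued Borel function $\alpha$ such that $H(D_0\mid\mu_0,\alpha(\nu_0))\le k\log2+\eps$. As $\mu_i$ is a function of $\mu_0,D_0,\dots,D_{i-1}$, the chain rule yields
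\[
H(D_0,\dots,D_{n-1}\mid\mu_0)\le H(\alpha(\nu_0),\dots,\alpha(\nu_{n-1}))+n(k\log2+\eps).
\]
Since $\nu_{n+1}=S^*_{\log2}\nu_n$, comparison with \eqref{e:H} shows that $(Q,S^*_{\log2})$ has entropy at least $(s-k)\log2$. Each system $(S_t^*Q,S^*_{\log2})$ is isomorphic to this one, and entropy is affine. Hence $(P,S^*_{\log 2})$ has the same entropy, and $h(P)\ge s-k$.
\end{proof}

\subsection{Construction of the distribution}

We turn to Proposition \ref{realize}. Fix an ergodic flow of entropy $h\ge s$ and a large number $L$. By Theorem \ref{erg}(1), the flow is a suspension over an ergodic automorphism $(Y,U)$ with roof values $r',r''\in[L,L+1]$. Let $\bar r$ be the mean of the roof.

We first find a factor $(Z,U_Z)$ over which $U$ has relative entropy $s\bar r$ and a relative generator with at most $e^{s\bar r}+1$ elements. If $h=s$, take $Z$ trivial and use Theorem \ref{erg}(2). If $h>s$, then parts (3) and (4) of that theorem split $U$ as $U_Z\times B$. Here $B$ is a Bernoulli shift of entropy $s\bar r$ on at most $e^{s\bar r}+1$ symbols.

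Refine the generator by the value of the roof; this does not change the relative entropy. We may now assume that points of $Y$ have the form $y=(z,(y_n)_{n\in\Z})\in Z\times A^\Z$, where
\[
\#A\le2(e^{s(L+1)}+1),
\]
and that the roof is a function $r(y_0)$ of the zeroth letter. Define $r_n$, $n\in\Z$, by $r_0=0$ and $r_{n+1}-r_n=r(y_n)$.

A \emph{state} is an element of $W=Z\times A^{\{\dots,-2,-1\}}$. The state of $y$ at time $n$ is $w_n=(U_Z^nz,(y_{n+j})_{j<0})$. For $w\in W$ and $i\in A$, let $wi$ be obtained by applying $U_Z$ and appending $i$, so that $w_{n+1}=w_ny_n$. Note that $wi$ determines both $w$ and $i$.

Let $p(i|w)$ be a Borel version of the conditional probability that $y_0=i$ given $w_0=w$. The conditional law $m_w$ of $(y_0,y_1,\dots)$ is given by products of these probabilities, and
\begin{equation}\label{e:rel}
\mathbb E\big(-\log p(y_0|w_0)\big)=s\bar r>0.
\end{equation}

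Since $s<d$, for large $L$ there are \emph{rational} points $v_i\in B(0,1/8)$, $i\in A$, at mutual distances at least $3e^{-L}$. Let $\iota(w)$ be the letter with $p(i|w)>0$ for which $v_i$ is lexicographically least.

Put $\F=\mathbb Q(e^{r'},e^{r''})$. Mycielski's theorem \cite{Myc}, applied to the zero sets of the countably many nonzero polynomials over $\F$, gives a Cantor set in $[1,2]$ that is algebraically independent over $\F$. Let $\lambda$ be a Borel injection of $W$ into this set, and define
\[
t(w,i)=\lambda(w)(v_i-v_{\iota(w)}),\qquad
\pi_w(y_0y_1\cdots)=\sum_{n\ge0}e^{-r_n}\,t(wy_0\cdots y_{n-1},y_n),\qquad \mu_w=\pi_wm_w .
\]
Then $\|\pi_w\|\le1$. If two sequences first differ at the index $n$, their images satisfy
\begin{equation}\label{e:sep}
e^{-r_n-L}\le\|\pi_w(y)-\pi_w(y')\|\le2e^{-r_n}.
\end{equation}
Moreover, $\mu_w$ is the sum over $i$ of $p(i|w)$ times the image of $\mu_{wi}$ under $x\mapsto t(w,i)+e^{-r(i)}x$.

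We restrict to an invariant Borel set of full measure on which the following hold.
\begin{itemize}
\item $p(y_n|w_n)>0$ for all $n$.
\item $y_n\ne\iota(w_n)$ for infinitely many positive and infinitely many negative $n$.
\item The states $w_n$ are pairwise distinct.
\end{itemize}
The second property comes from \eqref{e:rel} and ergodicity. For the third, note that $w_0=w_j$ implies $w_{-1}=w_{j-1}$. If this event had positive probability for some $j\ne0$, it would hold almost surely, and then $(y_n)$ would be periodic, contrary to \eqref{e:rel}.

For a point $(y,u)$ of the suspension, $0\le u<r(y_0)$, put $x_n=\pi_{w_n}(y_ny_{n+1}\cdots)$ and $g_{w_n}(x)=e^{u-r_n}(x-x_n)$. The measures
\[
\Big(\prod_{j=n}^{-1}p(y_j|w_j)\Big)^{-1}g_{w_n}\mu_{w_n}
\]
increase as $n\to-\infty$, and by \eqref{e:sep} they are eventually constant on each bounded set. Let $\Phi(y,u)$ be the $*$-normalization of their limit. By construction, $\Phi$ is a Borel map that intertwines the suspension flow with $(S_t^*)$. Its law $P$ is therefore invariant and ergodic.

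\begin{proof}[Proof of Proposition \ref{realize}]
Near the origin, $\Phi(y,0)$ is a multiple of $T_{x_0}\mu_{w_0}$. Conditionally on $w_0$, the point $x_0$ has law $\mu_{w_0}$. The ergodic theorem thus shows that, for almost every $w$, we have $\langle\mu_w\rangle_{x,T}\to P^\square$ at $\mu_w$ almost every $x$. By Theorem \ref{facts}(1), $P$ is an EFD.

By \eqref{e:sep}, \eqref{e:rel} and the ergodic theorem, the local dimension of $\mu_{w_0}$ at $x_0$ is
\[
\lim_{n\to\infty}-\frac1{r_n}\sum_{j=0}^{n-1}\log p(y_j|w_j)=s .
\]
Hence $\dim P=s$. Finally, $\Phi$ is injective by Lemma \ref{inj} below, and an injective Borel factor map is an isomorphism.
\end{proof}

\begin{lemma}\label{inj}
The support of $\Phi(y,u)$ determines $(y,u)$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of states that can be reached from some $w_n$ by appending letters of positive probability. Each state has a unique predecessor and the $w_n$ are distinct, so $\mathcal T$ is a tree. Extend the homotheties $g_{w_n}$ to $\mathcal T$ by $g_{wi}(x)=g_w(t(w,i)+e^{-r(i)}x)$, and write $g_w(x)=c_w+\rho_wx$. Then
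\begin{equation}\label{e:corner}
\rho_w\in e^u\F,\qquad c_{wi}-c_w=\rho_wt(w,i).
\end{equation}

Let $E=\spt\Phi(y,u)$. The \emph{cells} $E_w=g_w(\spt\mu_w)$ are compact and relatively open in $E$, and they form a base of its topology. Those containing the origin are the $E_{w_n}$. The set $E$ is unbounded, because $w_n$ has at least two children for infinitely many negative $n$.

When $p(i|w)>0$, the vector $t(w,i)$ is lexicographically nonnegative, and it vanishes for $i=\iota(w)$. Hence $c_w$ is the lexicographically least point of $E_w$. It follows that $C=\{c_w:w\in\mathcal T\}$ consists exactly of the points of $E$ that are lexicographically least in some relative neighbourhood. In particular, $C$ is dense in $E$ and depends only on $E$.

Let $G$ be the $\F$-linear span of the coordinates of the vectors in $C-C$. Let $\mathcal S\subset\mathcal T$ be the infinite set of states with at least two children. By \eqref{e:corner} and the rationality of the $v_i$,
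\[
G=e^u\operatorname{span}_\F\{\lambda(w):w\in\mathcal S\}.
\]

Suppose that $(y',u')$ gives the same set $E$, and mark the corresponding objects with primes. Take distinct $w,\tilde w\in\mathcal S$. Then $e^{u-u'}\lambda(w)=\ell$ and $e^{u-u'}\lambda(\tilde w)=\tilde\ell$, where $\ell,\tilde\ell$ are linear forms over $\F$ in the values of $\lambda$. By algebraic independence, $\lambda(\tilde w)\ell=\lambda(w)\tilde\ell$ is an identity of polynomials. So $\ell$ is an $\F$-multiple of $\lambda(w)$, and $e^{u-u'}\in\F$. Linear independence now gives $\mathcal S=\mathcal S'$.

For $w\in\mathcal S$, let $\Pi_w$ be the projection of $G$ onto $\F e^u\lambda(w)$ along the other basis vectors, applied to each coordinate. It is the same map for both points. Choose $c_*\in C$ outside $E_w\cup E'_w$. By \eqref{e:corner}, for $c\in C$,
\begin{equation}\label{e:proj}
\Pi_w(c-c_*)=\begin{cases}\rho_wt(w,i)&\text{if }c\in E_{wi},\\0&\text{if }c\notin E_w,\end{cases}
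\end{equation}
and the same formula holds with primes. Comparing the largest norms of the values gives $\rho_w=\rho'_w$.

Now let $w=w_n$, where $y_n\neq\iota(w_n)$. Then \eqref{e:proj} is nonzero for all $c\in C$ near the origin. The primed formula forces $0\in E_w'$, so $w_n=w'_{n'}$ for some $n'$. Passing to predecessors, and recalling that the $w'_j$ are distinct, we see that $n'-n$ does not depend on $n$. As $n$ may be arbitrarily large, $U^ny=U^{n'}y'$. The equality $\rho_w=\rho'_w$ says that $r_n-u=r'_{n'}-u'$. Thus the flow carries $(y,u)$ and $(y',u')$ to the same point in the same time, and they coincide.
\end{proof}

\section{Self-similar distributions are dense}\label{s4}

We prove Theorem \ref{t2} in a form that preserves the dimension.

\begin{theorem}\label{T2}
Let $P$ be an FD on $\R^d$ with $0<\dim P<d$. Then $P$ is a limit of EFDs of the same dimension, each generated by the uniform self-similar measure of a strongly separated system of homotheties with a common ratio.
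\end{theorem}

Theorem \ref{t2} follows, since FDs form a convex set on which $\dim$ is affine.

\subsection{Configurations}

Fix $0<s<d$. Choose $N\ge2$ so large that $b=N^{1/s}$ satisfies $(b/16)^d\ge N$, and let $A=\{1,\dots,N\}$. We can then fix points $q_i\in B(0,1/4)$, $i\in A$, at mutual distances at least $8/b$. For $u\in A^L$ put $q_u=\sum_{n=1}^Lb^{1-n}q_{u_n}$. These points lie in $B(0,1/3)$, at mutual distances at least $7b^{-L}$.

\begin{definition}
An \emph{$L$-configuration} is a family $p=(p_u)_{u\in A^L}$ of points of $B(0,1/2)$ at mutual distances at least $3b^{-L}$. Its \emph{cubes} are the sets $B(p_u,b^{-L})\subset B_1$. The \emph{standard} configuration is $(q_u)_{u\in A^L}$.
\end{definition}

\begin{proposition}[Closing lemma]\label{closing}
Let $P$ be an FD of dimension $s$, and let $\delta>0$. For all large $L$ there are an $L$-configuration $p$ and a set $G\subset A^L$ with the following properties.
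\begin{enumerate}
\item A Lipschitz path of $L$-configurations joins the standard one to $p$.
\item $\#G\ge(1-\delta)N^L$.
\item Let $\mu$ be a Radon measure with $\mu(B_1)=1$ that gives mass $N^{-L}$ to each cube of $p$. If $u\in G$ and $x\in\spt\mu\cap B(p_u,b^{-L})$, then $\dist(\langle\mu\rangle_{x,L\log b},P^\square)<\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2}, assuming Proposition \ref{closing}]
Let $s=\dim P$, and let $\mu$ be the uniform self-similar measure of the maps $x\mapsto p_u+b^{-L}x$. It has dimension $s$ and generates an EFD $P'$; see \cite{Gav,H10} or Theorem \ref{T3}(2) below. By the law of large numbers, almost every point has at least a proportion $1-\delta$ of its digits in $G$. Applying (3) at each such digit gives $\dist(P'^\square,P^\square)\le3\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{closing}}

Let $\nu$ be a probability measure on $B(0,1/4)$ that generates $P$. It has exact dimension $s$. Fix $\kappa,\eta>0$, small in terms of $\delta$, and put
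\[
\eps=\tfrac12\kappa\min\{s,d-s\},\qquad \rho=b^{-(1-\kappa)L},\qquad \Lambda=4b^{-L}\Z^d\cap B(0,1/2).
\]
Below, $o(1)$ refers to $L\to\infty$.

\emph{Choice of the points.} Partition $\R^d$ into cubes of side $\rho$, and call such a cube $Q$ \emph{regular} if $\rho^{s+\eps}\le\nu(Q)\le\rho^{s-\eps}$. By exact dimensionality, the regular cubes have total mass $1-o(1)$. Since $N=b^s$, a regular cube satisfies
\[
b^{(\kappa s-\eps)L}\le N^L\nu(Q)\le b^{(\kappa s+\eps)L}.
\]
The lower bound tends to infinity. The upper bound is eventually smaller than $\#(\Lambda\cap Q)\approx(b^{\kappa L}/4)^d$. Select $n_Q=\lfloor N^L\nu(Q)\rfloor$ points of $\Lambda$ in each regular cube. Complete the selection to $N^L$ points by adding points of $\Lambda\setminus B(0,1/3)$.

\emph{The path.} Move each $q_u$ along a segment to a nearest point of $\Lambda$. Each point moves by at most $2b^{-L}$, so we have a configuration at all times. Sliding one point along an edge of the grid $\Lambda$ to a vacant neighbouring site also gives a path of configurations. As the grid is connected, finitely many slides turn any subset of $\Lambda$ into any other subset of the same size. We thus reach the selected set, and we let $p$ be the resulting labelling of it. This proves (1).

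\emph{Comparison of sceneries.} Put
\[
\nu'=\sum_{Q\text{ regular}}\frac{n_QN^{-L}}{\nu(Q)}\,\nu|_Q .
\]
Then $\nu'\le\nu$, and $\nu-\nu'$ has mass $o(1)$. Let $T=L\log b$. Call $y$ \emph{typical} if
\begin{gather*}
(\nu-\nu')(B(y,r))\le\eta\,\nu(B(y,r))\quad\text{for all }r>0,\\
\dist(\langle\nu\rangle_{y,T},P^\square)<\eta,\qquad \nu(B(y,e^{-T}))\ge e^{-(d+1)T}.
\end{gather*}
The typical points have $\nu$-measure $1-o(1)$. For the first condition this is the weak type maximal inequality \cite[Theorem 2.19]{Mat}, and for the others it follows from the choice of $\nu$. Let $G$ consist of those $u$ for which $p_u$ lies in a regular cube containing a typical point. Then $N^{-L}\#G$ is at least the $\nu'$-measure of the typical points, which proves (2).

Let $\mu$, $u$ and $x$ be as in (3), and let $y$ be a typical point in the regular cube of $p_u$. Then $\|x-y\|\le2\rho$. The part of $\mu$ carried by the small cubes centred in regular cubes is obtained from $\nu'$ by moving mass a distance at most $2\rho$. For $t\ge3$, the ball $B(x,e^{-t})$ sees only this part of $\mu$.

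Let $3\le t\le(1-2\kappa)T$. Translate $x$ and $y$ to the origin and magnify by $e^t$. The displacement of mass is then at most $\tau=4b^{-\kappa L}$. Put
\[
a(t)=\frac{\nu(B(y,(1+\tau)e^{-t}))}{\nu(B(y,(1-\tau)e^{-t}))},
\]
and divide both magnified measures by $\nu(B(y,e^{-t}))$. Their integrals over $B_1$ of a $1$-Lipschitz function with $|f|\le1$ differ by at most $\tau+2(a(t)-1)+\eta$. Here the middle term accounts for mass near $\partial B_1$, and the last for $\nu-\nu'$. This applies to $f=1$ as well, and $\dist\le2$. So, for an absolute constant $C$,
\[
\dist(\mu_{x,t},\nu_{y,t})\le C(\tau+\eta+\log a(t)).
\]

The function $\phi(t)=-\log\nu(B(y,e^{-t}))$ is nonnegative and nondecreasing, and $\log a(t)\le\phi(t+2\tau)-\phi(t-2\tau)$. Hence the integral of $\log a(t)$ over our range of $t$ is at most $4\tau\phi(T)\le4\tau(d+1)T$. Averaging over $t\in[0,T]$ gives
\[
\dist(\langle\mu\rangle_{x,T},P^\square)\le4\kappa+(C+1)\eta+o(1),
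\]
uniformly in $\mu$ and $x$. This proves (3). \qed

\section{Every FD is generated by a $C^1$ system}\label{s5}

A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(r)\dd r/r<\infty$. Equivalently, $\sum_j\omega(c\lambda^j)<\infty$ for some, and then all, $c>0$ and $0<\lambda<1$.

\begin{definition}
An \emph{$\omega$-system} consists of contracting $C^1$ diffeomorphisms $f_1,\dots,f_N$ of $\R^d$, $N\ge2$, with attractor $K=\bigcup_if_i(K)$, such that:
\begin{itemize}
\item the sets $f_i(K)$ are disjoint;
\item $\|Df_i(x)-Df_i(y)\|\le C\omega(\|x-y\|)$ for some constant $C$;
\item there is $b>1$ with $Df_i=b^{-1}\mathrm{Id}$ on $K$ for all $i$.
\end{itemize}
Its \emph{natural measure} is the probability measure $\mu=\frac1N\sum_if_i\mu$.
\end{definition}

Here is the precise form of Theorem \ref{t3}.

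\begin{theorem}\label{T3}
\begin{enumerate}
\item If $\omega$ is not Dini, then every FD $P$ on $\R^d$ with $0<\dim P<d$ is generated by the natural measure of an $\omega$-system. The system can be taken arbitrarily $C^1$-close to a system of homotheties that depends only on $d$ and $\dim P$.
\item If $\omega$ is Dini, then the natural measure of every $\omega$-system generates an ergodic FD $P$ with $h(P)\le\dim P$.
\end{enumerate}
\end{theorem}

By Proposition \ref{realize}, every dimension in $(0,d)$ carries EFDs with $h(P)>\dim P$. So the conclusion of (1) fails for every Dini modulus.

The idea of (1) is to insert the configurations of the closing lemma into the standard Cantor set. Their positions are signalled by the preceding digits, so that they commute with the shift. We exchange each configuration for a better one, very slowly as the depth grows. The derivative only feels the speed of the exchange, and the failure of the Dini condition lets each exchange finish in finite time.

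\subsection{Scheduling the configurations}

Let $s=\dim P$, and take $N,b,A,q_i$ from Section \ref{s4}. We give $A^\N$ the uniform Bernoulli measure, and write $x|j=x_1\cdots x_j$.

Apply Proposition \ref{closing} with $\delta_k=1/(k+1)$. We obtain lengths $L_1\le L_2\le\cdots$, sets $G_k\subset A^{L_k}$, and paths $p^{k,\theta}$, $0\le\theta\le1$. Each path starts at the standard configuration and ends at the one given by the proposition. Let $C_k\ge1$ be a Lipschitz constant for the first $k$ paths.

Choose increasing integers $\ell_k$ with $L_kN^{-\ell_k}\le\delta_k$. The word $1^{\ell_k}$ is the \emph{$k$-marker}. For a finite word $w$, the \emph{age} $a_k(w)$ is the number of letters following the last $k$-marker in $w$. We truncate it at a value $M_k$, and set it equal to $M_k$ if there is no marker. The age depends only on the last $M_k+\ell_k$ letters. Choose increasing integers $M_k>L_k$ so that $a_k=M_k$ has probability at most $\delta_k$ for long words, and put $R_k=M_k+\ell_k+L_k$.

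Call $w$ a \emph{$k$-start} if $a_k(w)$ is a positive multiple of $L_k$ smaller than $M_k$. Its \emph{block} consists of the next $L_k$ positions. Along one sequence, the blocks of $k$-starts are disjoint. Indeed, at a $k$-start no marker has ended in the last $L_k$ steps, so during those steps the age has only been counting up.

For long words, the probability that $a_k=a$ is nonincreasing in $a<M_k$, and equals $N^{-\ell_k}$ for $a=0$. Hence $L_k$ times the probability of a $k$-start is at least $\mathbb P(L_k\le a_k<M_k)\ge1-2\delta_k$. The letters in a block are independent of the preceding ones. Thus, for $n\ge R_k$,
\begin{equation}\label{e:cover}
\mathbb P(\text{position }n\text{ lies in the block of a $k$-start whose letters form a word of }G_k)\ge1-3\delta_k .
\end{equation}

Fix a small $\eta>0$. We divide the depths into \emph{stages} $[n_k,n_{k+1})$, $k\ge1$, with $n_k\ge(2R_k)^3$. On stage $k$ we choose a nondecreasing function $\tau$ such that:
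\begin{itemize}
\item $\tau=-2L_k-1$ at the first $L_k+1$ depths, and $\tau=M_k$ at the last $L_{k+1}+1$ depths;
\item the increments $\eps_j=\tau(j+1)-\tau(j)$ within the stage satisfy
\begin{equation}\label{e:slow}
\eps_j\le\min\big\{1/L_k,\ \eta\,C_k^{-1}b^{-4L_k}\omega(b^{-j})\big\}.
\end{equation}
\end{itemize}
This is possible because $\sum_j\omega(b^{-j})=\infty$. We put $\eps_j=0$ at the last depth of each stage and for $j<n_1$.

Write $[t]=\min\{1,\max\{0,t\}\}$. If $|w|$ is in stage $k$, define
\begin{align*}
\theta_k(w)&=[\tau(|w|)-a_k(w)]&&\text{if $w$ is a $k$-start},\\
\theta_{k-1}(w)&=[a_k(w)-\tau(|w|)-2L_k]&&\text{if $k\ge2$ and $w$ is a $(k-1)$-start}.
\end{align*}
All other values of the functions $\theta_m$ are zero. At the end of stage $k$ and at the beginning of stage $k+1$, we have $\theta_k=1$ on all $k$-starts, and the other functions vanish. Prefixing a letter does not change the relevant ages. Hence
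\begin{equation}\label{e:shift}
|\theta_m(iw)-\theta_m(w)|\le\eps_{|w|}\qquad\text{for all }i\in A\text{ and all }m,w.
\end{equation}
The block of an $m$-start $w$ is called \emph{active}, of level $m$, if $\theta_m(w)>0$.

\begin{lemma}\label{disjoint}
Along any sequence, the active blocks are pairwise disjoint.
\end{lemma}

\begin{proof}
Blocks of the same level are disjoint, and only one level is active near the boundary between two stages. So it suffices to consider levels $k-1$ and $k$, with both starts in stage $k$.

Suppose that $\theta_k(w)>0$, and that $w'$ extends $w$ by fewer than $L_k$ letters, possibly none. Then $a_k(w')\le a_k(w)+L_k<\tau(|w'|)+L_k$, so $\theta_{k-1}(w')=0$.

Suppose instead that $\theta_k(w')>0$, where $w'$ extends $w$ by fewer than $L_{k-1}$ letters. Since $a_k(w')\ge L_k$, no $k$-marker ends among these letters. Therefore $a_k(w)\le a_k(w')<\tau(|w'|)\le\tau(|w|)+1$, and $\theta_{k-1}(w)=0$.
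\end{proof}

\subsection{Proof of Theorem \ref{T3}(1)}

Put $\Delta_k(\theta,u)=p^{k,\theta}_u-q_u$, so that $\Delta_k(0,u)=0$. For $x\in A^\N$ define
\begin{equation}\label{e:pi}
\pi(x)=\sum_{n\ge1}b^{1-n}q_{x_n}+\sum_{k\ge1}\sum_{j\ge0}b^{-j}\Delta_k\big(\theta_k(x|j),\,x_{j+1}\cdots x_{j+L_k}\big).
\end{equation}
Let $K=\pi(A^\N)$, and let $\mu$ be the image of the Bernoulli measure under $\pi$.

By Lemma \ref{disjoint}, each $x$ splits into active blocks and single letters. The length and the configuration of the piece beginning after position $j$ depend only on $x|j$; a single letter uses the $1$-configuration $(q_i)$. So \eqref{e:pi} describes a nested construction. If a piece begins after position $j$, then $x|j$ determines a cube of radius $b^{-j}$. The piece selects one of the cubes of a rescaled configuration inside it.

Suppose that $x$ and $x'$ have exactly $n$ initial letters in common. Put $L=L_k$ if $n$ is in stage $k$, and $L=1$ if $n<n_1$. The two sequences first differ inside a piece of length at most $L$, where they select different cubes. Hence
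\begin{equation}\label{e:lowerdist}
r:=\|\pi(x)-\pi(x')\|\ge b^{-n-L}.
\end{equation}
In particular, $\pi$ is injective. The proof is completed by the next two lemmas.

\begin{lemma}
If $\eta$ is small, the maps $\pi(x)\mapsto\pi(ix)$ extend to an $\omega$-system with attractor $K$ and natural measure $\mu$. Its $C^1$ distance to the maps $y\mapsto q_i+y/b$ is $O(\eta)$.
\end{lemma}

\begin{proof}
Define $g_i$ on $K$ by $g_i(\pi(x))=\pi(ix)-q_i-\pi(x)/b$. By \eqref{e:pi}, \eqref{e:shift} and \eqref{e:slow},
\[
g_i(\pi(x))=\sum_{j\ge n_1}b^{-j}e_j(x),\qquad \|e_j\|\le C_m\eps_j\le\eta\,b^{-4L_m}\omega(b^{-j})\quad\text{for $j$ in stage }m,
\]
where $e_j(x)$ depends only on the first $j+L_m$ letters. In particular, $g_i=O(\eta)$.

Let $x,x',n,L,r$ be as in \eqref{e:lowerdist}. If $e_j(x)\ne e_j(x')$, then $j>n-L$. Moreover, $j$ is not in an earlier stage than $n$, since $\eps_j$ vanishes at the end of each stage. With $r'=b^{-n+L}\le b^{2L}r$, we get
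\[
\|g_i(\pi(x))-g_i(\pi(x'))\|\le2\eta\,b^{-4L}\sum_{j>n-L}b^{-j}\omega(b^{-j})\le2\eta\,b^{-4L}r'\omega(r')\le2\eta\,r\,\omega(r).
\]
The last step uses the concavity of $\omega$.

This is the hypothesis of the Whitney--Glaeser extension theorem for the jet with values $g_i$ and derivative zero; see \cite{Gla} or \cite[Chapter VI]{Ste}. The theorem extends $g_i$ to a $C^1$ map of $\R^d$ with $Dg_i=0$ on $K$. For this extension, $\sup\|g_i\|$, $\sup\|Dg_i\|$ and the $\omega$-seminorm of $Dg_i$ are all $O(\eta)$.

For small $\eta$, the maps $f_i(y)=q_i+y/b+g_i(y)$ are contracting diffeomorphisms, and $f_i(\pi(x))=\pi(ix)$. Since $\pi$ is injective, they form the required system.
\end{proof}

\begin{lemma}
The measure $\mu$ generates $P$.
\end{lemma}

\begin{proof}
Call the block of a $k$-start $x|j$ \emph{good} if $\theta_k(x|j)=1$ and its letters form a word of $G_k$. Magnify the cube of $x|j$ to $B_1$ and normalize. The measure $\mu$ then satisfies the hypothesis of Proposition \ref{closing}(3). So, for a good block, the average of $\delta_{\mu_{\pi(x),t}}$ over $j\log b\le t\le(j+L_k)\log b$ is within $\delta_k$ of $P^\square$.

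Good blocks are disjoint, their levels tend to infinity, and a block at depth $n$ has length $o(n)$. It therefore suffices to show that, almost surely, the good blocks cover a set of positions of density one.

Let $n$ be in stage $k\ge2$, and put $a=a_k(x|n)$ and $m=\tau(n)$. We exclude the following events:
\begin{itemize}
\item the event in \eqref{e:cover} fails for $k$ or for $k-1$;
\item $a<L_k$ or $a=M_k$;
\item $a<M_k$ and $m-2\le a\le m+3L_k+1$.
\end{itemize}
Their total probability is at most $15\delta_{k-1}$. Outside them, for $n-L_k\le j\le n$ we have $a_k(x|j)=a-(n-j)$ and $m-1\le\tau(j)\le m$. (For $j<n_k$ we read $\tau(j)$ as $-2L_k-1$, which gives the correct values of $\theta_{k-1}$ and $\theta_k$.) If $a<m-2$, the $k$-start whose block contains $n$ has $\theta_k=1$. If $a>m+3L_k+1$, the corresponding $(k-1)$-start has $\theta_{k-1}=1$. In both cases $n$ lies in a good block.

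Let $\xi_n$ be the indicator that $n$ lies in no good block. We have shown that $\mathbb E\xi_n\to0$. Also, $\xi_n$ depends only on the letters within distance $2R_k\le n^{1/3}$ of $n$. Hence $\sum_{j\le n}\xi_j$ has variance $O(n^{4/3})$. Chebyshev's inequality and the Borel--Cantelli lemma along the squares give $\frac1n\sum_{j\le n}\xi_j\to0$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(2)}

This part is the usual bounded distortion argument, as in \cite{Sul,BF}. Let $A=\{1,\dots,N\}$, and let $\sigma$ be the shift on $A^\Z$ with the uniform Bernoulli measure. For $x\in A^\Z$, let $x^+\in K$ be the point coded by $x_1x_2\cdots$. For $y\in K$ put
\[
F_n(x;y)=b^n\big(f_{x_{1-n}}\circ\cdots\circ f_{x_0}(y)-f_{x_{1-n}}\circ\cdots\circ f_{x_0}(x^+)\big).
\]
Let $\lambda<1$ be a Lipschitz constant for the $f_i$. Since $Df_i=b^{-1}\mathrm{Id}$ on $K$,
\[
\|F_{n+1}(x;y)-F_n(x;y)\|\le C\,\omega(\lambda^n\operatorname{diam}K)\,\|F_n(x;y)\|.
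\]
By the Dini condition, $F_n$ converges uniformly to a continuous function $F$, and $\|F_n(x;y)\|$ is comparable to $\|y-x^+\|$ uniformly in $n$. Consequently $\mu$ has exact dimension $\log N/\log b$. Moreover, there is $t_0>0$ such that $\|F_n(x;y)\|\ge2e^{-t_0}$ whenever $y\notin f_{x_1}(K)$. It follows that
\[
\mu_{x^+,\,t_0+n\log b+u}=S^\square_{t_0+u}\big(F_n(\sigma^nx;\cdot)\mu\big)\qquad\text{for }u\ge0.
\]

Define $\Psi(x,u)=S^\square_{t_0+u}(F(x;\cdot)\mu)$. The identity $F(\sigma x;y)=bF(x;f_{x_1}(y))$ gives $\Psi(x,u+\log b)=\Psi(\sigma x,u)$. So $\Psi$ is a factor map from the suspension of the Bernoulli shift with constant roof $\log b$.

The map $\zeta\mapsto\int_0^{\log b}\delta_{S^\square_{t_0+u}\zeta}\dd u$ is continuous at every $\zeta$ with $0\in\spt\zeta$, since $\zeta$ charges the boundaries of only countably many balls centred at $0$. By compactness, replacing $F_n$ by $F$ changes its value by $o(1)$, uniformly in $x$. The ergodic theorem now shows that $\mu$ generates the law of $\Psi$. This is an FD by Theorem \ref{facts}(1). As a factor of the suspension, it is ergodic and has entropy at most $\log N/\log b$, which is its dimension. \qed

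\section{Lipschitz conjugates of $\times a$ and $\times b$}\label{s6}

We finish with the precise form of Theorem \ref{t4}.

\begin{theorem}
Let $a,b\ge2$ be multiplicatively independent integers. There are a bi-Lipschitz homeomorphism $h$ of $\R/\Z$ and a Cantor set $X$ that is invariant under both $E_a$ and $h^{-1}\circ E_b\circ h$. There are also an $E_a$-ergodic measure $\mu$ on $X$ and an $E_b$-ergodic measure $\nu$ on $h(X)$, both with dimension in $(0,1)$, such that $h\mu$ and $\nu$ are not mutually singular.
\end{theorem}

\begin{proof}
Choose integers $k_1,l_1,k_2,l_2\ge7$ such that the numbers $e_c=k_c\log a-l_c\log b$ satisfy $-1<e_2<0<e_1<1$. Their ratio is irrational. For $\theta\in[e_2,e_1)$, let $c(\theta)=1$ if $\theta<0$ and $c(\theta)=2$ otherwise. Then $R(\theta)=\theta+e_{c(\theta)}$ is an irrational rotation of this interval.

Let $\Omega$ be the closure of the set of sequences $(c(R^n\theta),\eps_n)_{n\ge0}$, where the $\eps_n\in\{0,1\}$ are arbitrary. Give it the image of the product of normalized Lebesgue measure and the fair Bernoulli measure. This is an ergodic shift-invariant measure of entropy $\log2$. For every $(c_n,\eps_n)_{n\ge0}\in\Omega$ and every $n$,
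\begin{equation}\label{e:sync}
\Big|\sum_{j<n}k_{c_j}\log a-\sum_{j<n}l_{c_j}\log b\Big|\le2 .
\end{equation}

Let $W_{c,\eps}$ be the word of length $k_c$ with digits $1,1,0,c-1,0,\eps,0,\dots,0$. Let $W'_{c,\eps}$ be the word of the same form with length $l_c$. Concatenating the words $W$ along a sequence of $\Omega$, and reading the result in base $a$, maps $\Omega$ onto a Cantor set $B$. The words $W'$ give a Cantor set $B'$ in base $b$. Both codings preserve the lexicographic order.

If two sequences first differ at the index $n$, their images in $B$ are at a distance comparable to $a^{-\sum_{j<n}k_{c_j}}$, because the first differing digit is followed by a zero. The same holds in $B'$. By \eqref{e:sync}, the induced increasing bijection $f\colon B\to B'$ is bi-Lipschitz.

Let $U$ consist of the nonempty suffixes of the four words $W_{c,\eps}$, together with the words $0^j$ for $1\le j\le J$. Define $U'$ in the same way from the words $W'_{c,\eps}$ and an integer $J'$. Choose $J,J'$ so that $\#U=\#U'$. For $u\in U$, let $uB$ be the affine copy of $B$ obtained by prefixing the digits $u$, and put
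\[
X=\bigcup_{u\in U}uB,\qquad X'=\bigcup_{u'\in U'}u'B'.
\]
Since $B\subset\bigcup_{c,\eps}W_{c,\eps}B$, the set $X$ is $E_a$-invariant. Likewise, $X'$ is $E_b$-invariant.

Each $u\in U$ ends in $0$, and can contain $11$ only at its beginning. So none of the words $u11$ is a prefix of another. The set $uB$ lies in the interior of the $a$-adic interval of $u11$, and these interiors are disjoint. The same holds for $X'$.

Match the pieces of $X$ with those of $X'$ in cyclic order, pairing $W_{1,0}B$ with $W'_{1,0}B'$. On matched pieces define $h(ux)=u'f(x)$, and extend $h$ affinely to the complementary arcs. This gives a bi-Lipschitz homeomorphism with $h(X)=X'$.

Finally, let $\mu$ be the natural image in $X$ of the invariant measure on the tower over $\Omega$ with height $k_{c_0}$. It is $E_a$-ergodic, and its dimension is $\log2/(\bar k\log a)\in(0,1)$, where $\bar k$ is the mean height. Define $\nu$ in the same way with height $l_{c_0}$. For every sequence of $\Omega$ beginning with $(1,0)$, the map $h$ sends its image in $B$ to its image in $B'$. These sequences have positive probability. Hence $h\mu$ and $\nu$ dominate a common nonzero measure.
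\end{proof}

\end{document}
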